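\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\orb}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Periodic Seifert flips by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e, Fenley and Mann proved that two transitive Anosov flows on a closed
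3-manifold have the same free homotopy classes of periodic orbits exactly when they
differ by periodic Seifert flips. We give a shorter proof. If the orbit space has $n$
orbits of trees of scalloped regions, the rigidity theorem of Barthelm\'e, Frankel and
Mann leaves room for at most $2^n$ flows. We write down $2^n$ of them by inserting an
explicit vector field in $n$ Seifert pieces, and check hyperbolicity directly. Neither
the gluing theorem of B\'eguin, Bonatti and Yu nor a normal form for the given flows is
needed.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in the classification of Anosov flows on a closed 3-manifold $M$ is how
much of a flow can be recovered from its periodic orbits. Two flows are \emph{isotopy
equivalent} if a homeomorphism isotopic to the identity matches their unoriented orbits.
An invariant of this relation is the set $\cP(\phi)$ of conjugacy classes $[k]$ in
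$\pi_1(M)$ such that $k$ or $k^{-1}$ is freely homotopic to a periodic orbit of $\phi$,
possibly traversed several times.

Barthelm\'e, Frankel and Mann \cite{BFrM} showed that for transitive flows this invariant
is complete up to finitely many signs. Barthelm\'e, Fenley and Mann then identified the
operation on flows that accounts for the signs. We give a new proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{BFeM}}]\label{thm:main}
Let $M$ be a closed 3-manifold, orientable or not.
\begin{enumerate}
\item Suppose that two Anosov flows on $M$ satisfy $\cP(\phi_1)=\cP(\phi_2)$ and that one
of them is transitive. Then so is the other. Up to isotopy equivalence, one passes from
$\phi_1$ to $\phi_2$ by periodic Seifert flips on finitely many (perhaps zero) distinct
Seifert pieces of the JSJ decomposition, each scalloped and periodic for both flows.
\item If an Anosov flow $\psi$ results from an Anosov flow $\phi$, transitive or not, by
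periodic Seifert flips on scalloped periodic pieces, then $\cP(\psi)=\cP(\phi)$.
\end{enumerate}
\end{theorem}

A $\pi_1$-injective torus or Klein bottle is \emph{scalloped} if its fundamental group has
two independent elements whose classes are in $\cP(\phi)$. A Seifert piece is
\emph{periodic} if the class of its regular fiber is in $\cP(\phi)$, and \emph{scalloped} if
in addition all its boundary surfaces are scalloped. A flip reverses the periodic orbits
in such a piece and leaves the flow outside unchanged; see Definition~\ref{def:flip}.

\subsection{Earlier work and strategy}
The proof in \cite{BFeM} first extends the optimal position of tori \cite{Ba} and the
construction of spines \cite{BaF} to non-orientable manifolds. It then identifies the
given flow on a piece with a model, reverses the model, and restores hyperbolicity by the
gluing theorem of \cite{BBY}. Finally it follows the partially defined conjugacy of
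\cite{BFrM} to see that a sign has changed.

We too rely on the rigidity theorem of \cite{BFrM}, but only as an upper bound $2^n$ on the
number of flows (Theorem~\ref{thm:bound}). We construct $2^n$ inequivalent flows with the
right periodic orbits, related to each other by flips. Both $\phi_1$ and $\phi_2$ must be
among them, so we never conjugate a given flow to a model or compute a sign. Two
observations keep the construction elementary. First, measuring unstable segments produces
all the transverse surfaces we need, already disjoint. Second, the fibrations of the
outgoing and incoming boundaries can be chosen, in that order, so that a strong shear
along the fibers gives an Anosov flow for either direction of the shear.

Several ingredients are known, and we reprove them in the form we need.
Lemma~\ref{lem:order} and Proposition~\ref{prop:compare} follow \cite[Sections 2 and
6]{BFeM}; Barthelm\'e and Paulet \cite[Theorem E]{BP} have a more general version of the
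latter. Lemma~\ref{lem:scalloped} goes back to Barbot and Fenley \cite{Ba,Fe2}. The idea of
adding a strong vertical shear to a saddle flow on a thickened graph is from
\cite[Section 8]{BaF}, after \cite{BL}, though our formulas differ.
Lemma~\ref{lem:fibration} is a form of Schwartzman's criterion \cite{Sc}, smoothed in the
spirit of \cite{FS}. Keeping time by means of segments of leaves is related to the
constructions in \cite{BFeM2}. No result of \cite{BFeM} is assumed.

\subsection*{Outline}
Section~\ref{sec:orbit} describes transverse surfaces in terms of the orbit space.
Section~\ref{sec:spine} defines flips and proves part (2) of the theorem.
Section~\ref{sec:pieces} associates a submanifold to each tree of scalloped regions,
Section~\ref{sec:model} builds the $2^n$ flows, and Section~\ref{sec:proof} proves part (1).

\section{The orbit space and transverse surfaces}\label{sec:orbit}

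Throughout, $\phi$ is an Anosov flow on $M$, not assumed transitive unless we say so.

\subsection{Structures in the orbit space}
Let $\pi\colon\wt M\to\orb$ be the projection to the orbit space. This is a plane with
transverse foliations $\cF^s,\cF^u$, on which the torsion-free group $\pi_1(M)$ acts. The
set $\cP(\phi)$ consists of the classes of nontrivial elements with a fixed point in $\orb$.

A \emph{lozenge} is an open product region bounded by four half-leaves, its \emph{sides}. A
stable and an unstable side issue from each of two \emph{corners}, and the stable side at
each corner makes a perfect fit with the unstable side at the other. An \emph{$s$-line} is a
bi-infinite sequence of distinct lozenges in which consecutive ones share a stable side;
\emph{$u$-lines} are defined likewise. The lozenges of a line and their shared sides,
without the corners, form a \emph{scalloped region}. We use the following standard facts;
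see \cite{Fe1}, \cite[Theorem 3.3]{Fe2}, \cite{Fe3} and \cite[Section 2]{BFrM}, or the
book \cite{BM}.

\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Stabilizers of points are trivial or infinite cyclic. A nontrivial element
that preserves a leaf fixes exactly one point of it.
\item\label{O2} Suppose $g\ne1$ fixes a point and its four half-leaves. Then the fixed
points of $g$ are the vertices of a tree $\cT_g$, whose edges are the lozenges with a
corner fixed by $g$. These lozenges are $g$-invariant and pairwise disjoint, and $g$
translates the orbits over adjacent vertices in opposite time directions.
\item\label{O3} A scalloped region $U$ is formed by exactly one $s$-line and one $u$-line.
It is the product of the intervals $I^s(U)$ and $I^u(U)$ of stable and unstable leaves that
meet it. Its frontier consists of the leaves containing the unshared sides of the two
lines, and $U$ contains no corner of any lozenge. Its stabilizer is virtually $\bZ^2$, acts
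freely, properly and cocompactly on $U$, and contains two independent elements, each fixing
the corners of one of the lines.
\item\label{O4} Up to the action of $\pi_1(M)$ there are finitely many non-separated
leaves, and hence finitely many corners of lines.
\end{enumerate}

A \emph{tree of scalloped regions} is a union $T$ of closed lozenges, connected through their
corners, in which each side is shared by two lozenges. It is open in $\orb$, and its corners and
lozenges form a 4-valent tree $\cT_g$. Each lozenge of $T$ lies on one $s$-line and one
$u$-line of $T$. We call the regions formed by these lines the \emph{entry} and \emph{exit
regions} of $T$, respectively. By \ref{O4} there are finitely many such trees up to the
action of $\pi_1(M)$, and each has finitely many corners modulo its stabilizer.

\begin{theorem}[{\cite[Theorem 1.3 and Proposition 2.38]{BFrM}}]\label{thm:bound}
Suppose that $\phi$ is transitive and has $n$ orbits of trees of scalloped regions under
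$\pi_1(M)$. Then the Anosov flows $\psi$ with $\cP(\psi)=\cP(\phi)$ are transitive and fall
into at most $2^n$ isotopy equivalence classes.
\end{theorem}

Indeed, \cite{BFrM} matches the trees and lozenges of all these flows canonically. Each flow
gets one sign for each orbit of trees, recording whether $g$ expands or contracts a chosen
side, and flows with the same signs are isotopy equivalent.

The shared sides of the $s$-line of a region $U$ cut $I^s(U)$ into relatively compact open
intervals, which we call \emph{cells}. The $u$-line does the same for $I^u(U)$. Write $U<U'$
if $I^s(U')$ lies in a cell of $I^s(U)$ and $I^u(U)$ lies in a cell of $I^u(U')$. This is a
strict partial order. If $U^-$ and $U^+$ are the entry and exit regions through a lozenge
of a tree, then $U^-<U^+$ and $I^s(U^+)$ is a whole cell of $I^s(U^-)$.

\begin{lemma}\label{lem:order}
If two distinct scalloped regions $U,U'$ meet, then $U<U'$ or $U'<U$.
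\end{lemma}

\begin{proof}
Let $p\in U\cap U'$. A region containing $p$ is determined by the intervals in which it meets
the two leaves through $p$. By symmetry we may therefore assume that $U$ contains an
endpoint of $\cF^u(p)\cap U'$. This point lies on a stable leaf $l$ in the frontier of $U'$,
which consists of a corner and two sides from the $u$-line of $U'$. The corner is not in
$U$, so $l\cap U$ lies in one of these sides. Every unstable leaf of $U$ meets $l\cap U$,
so $I^u(U)$ lies in a cell of $I^u(U')$. Consequently $U'$ contains the endpoints of
$\cF^s(p)\cap U$, and the same argument puts $I^s(U')$ in a cell of $I^s(U)$.
\end{proof}

\subsection{Transverse surfaces}
Let $Z\subset\wt M$ be a lift of a closed connected embedded surface transverse to $\phi$. It
separates $\wt M$, and an orbit crosses it at most once, from the negative to the positive
side. The projections $\Omega^\pm$ of the two open sides are connected open sets. They
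cover $\orb$ and intersect in $\pi(Z)$.

\begin{observation}\label{obs:sides}
The set $\Omega^+$ is a union of stable leaves and $\Omega^-$ is a union of unstable leaves.
In particular, if $\pi(Z)$ is a scalloped region, the orbits over the corners of its
$s$-line lie on the positive side of $Z$, and those of its $u$-line on the negative side.
\end{observation}

Indeed, an orbit passing close to $Z$ crosses it within unit time. So an orbit that reaches
the positive side eventually stays a definite distance from $Z$, and every orbit forward
asymptotic to it ends on the same side.

\begin{lemma}\label{lem:scalloped}
Suppose that $Z$ covers a scalloped surface, and let $g,h$ be independent elements of its
stabilizer that have fixed points in $\orb$. Then $\pi(Z)$ is a scalloped region, formed by
a line of lozenges whose corners are fixed by a power of $g$.
\end{lemma}

\begin{proof}
Let $p$ be a fixed point of $g$. Since $g$ acts freely on $Z$, we have $p\notin\pi(Z)$; say
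$p\notin\Omega^+$. As $\Omega^+$ is connected and saturated, exactly one leaf of its frontier
contains $p$ or separates $p$ from $\Omega^+$. This leaf is $g$-invariant, so it contains a
fixed point $q\notin\Omega^+$. The leaf $\cF^u(q)$ lies in $\Omega^-$ and meets $\Omega^+$ in a
nonempty interval. Thus $g$ preserves a leaf of one of the two foliations induced on $Z$.
The same holds for $h$.

Pass to powers of $g,h$ and to a torus covered by $Z$. Closed leaves of a foliation of a
torus are parallel. So one foliation, say the stable one, has closed leaves in the direction
of $g$, and the other has closed leaves in the direction of $h$. The closed stable leaves
have hyperbolic holonomy, so they cut the torus into finitely many annuli. These contain no
closed unstable leaf, so by Poincar\'e--Bendixson the unstable leaves cross them from side
to side. Hence the $g$-invariant stable leaves $r_j$, $j\in\bZ$, cut $Z$ into strips on which
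the two foliations form a product.

The interval $\pi(r_j)$ is $g$-invariant and omits the fixed point $c_j$ of its leaf, so it is
a half-leaf at $c_j$. Consider the unstable half-leaf leaving $c_j$ on the side of the strip
between $r_j$ and $r_{j\pm1}$. It meets the stable leaves of this strip that are close to
$r_j$. Now $g$ acts freely both on the open half-leaf and on the interval of stable leaves
of the open strip, so the half-leaf meets exactly these stable leaves. It therefore makes a
perfect fit with $\pi(r_{j\pm1})$. Thus the strips project to lozenges, which form a line.
\end{proof}

\begin{lemma}\label{lem:direction}
Let $Z,Z'$ be disjoint lifts of transverse surfaces that project onto scalloped regions. If
an orbit runs from $Z$ to $Z'$, then $\pi(Z)\le\pi(Z')$.
\end{lemma}

\begin{proof}
Let $p$ be this orbit. The surface $Z'$ lies on the positive side of $Z$, while
$\cF^u(p)\subset\Omega^-$. So $\cF^u(p)\cap\pi(Z')\subset\pi(Z)$. This excludes
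$\pi(Z')<\pi(Z)$, and Lemma~\ref{lem:order} applies.
\end{proof}

\subsection{Blocks}
Let $P\subset M$ be a compact connected 3-dimensional submanifold with boundary transverse
to $\phi$, and let $\wt P$ be a component of its preimage. An orbit that leaves $\wt P$ never
returns.

\begin{definition}
We call $P$ a \emph{block} if there is a tree of scalloped regions $T$ such that $\wt P$
contains the orbits over the corners of $T$, and each entry or exit region of $T$ is the
projection of a component of $\partial\wt P$.
\end{definition}

\begin{lemma}\label{lem:block}
In this situation $\pi(\wt P)=T$, so $\wt P$ and $T$ have the same stabilizer. The components
of $\partial\wt P$ correspond bijectively to the lines of $T$. The flow enters along those
over $s$-lines and exits along those over $u$-lines, and an orbit joins two components if
and only if their lines share a lozenge. The only orbits contained in $\wt P$ are those over
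the corners.
\end{lemma}

\begin{proof}
Observation~\ref{obs:sides} gives the directions of crossing. It also shows that
$K=\wt P\cap\pi^{-1}(T)$ consists of the corner orbits, of half-orbits over the sides, and
of segments over the lozenges running from an entry to an exit component. So it suffices to
prove that $K=\wt P$. The set $K$ is open in $\wt P$, and we show that it is closed.

Write $T=\cT_g$, and consider the part of $K$ over one closed lozenge, modulo $g$. Its orbits,
apart from those in the unstable leaves of the corners, enter through a compact annulus.
Those entering in a compact part of its interior exit in bounded time. By the local picture
of a saddle, those entering near a boundary circle stay close to the compact subset of $K$
formed by a corner orbit and its stable and unstable annuli. So this part of $K$ is compact.
Hence $K$ is cocompact under the stabilizer of $T$, and is closed.
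\end{proof}

\section{Spines and periodic Seifert flips}\label{sec:spine}

We represent JSJ pieces by compact submanifolds, taking two parallel copies of each cutting
surface. A \emph{Birkhoff annulus} is an immersed annulus bounded by periodic orbits and
transverse to the flow in its interior. It is \emph{elementary} if the two foliations have
no closed leaf in its interior. In that case a lift of the interior projects onto a lozenge
whose corners are the boundary orbits \cite{Ba,BaF}. A \emph{spine} of a submanifold $P$ is a
connected finite union of elementary Birkhoff annuli, with embedded and disjoint interiors,
of which $P$ is a regular neighborhood.

\begin{definition}[{\cite[Section 3]{BFeM}}]\label{def:flip}
Let $P$ be a scalloped periodic piece for $\phi$ and $\psi$. These flows differ by a
\emph{periodic Seifert flip} on $P$ if, up to isotopy equivalence, the following hold. Both
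are transverse to $\partial P$, their restrictions to the complement of $P$ are isotopy
equivalent, they have a common spine in $P$, and they orient each periodic orbit of this
spine oppositely.
\end{definition}

The lift of a spine to $\wt P$ has the form $\Gamma\times\R$ for a graph $\Gamma$ with a cyclic
order at each vertex. If $\partial P$ is $\pi_1$-injective, then $\wt P$ is simply connected.
So $\Gamma$ is a planar tree, whose faces correspond to the components of $\partial\wt P$. We
may assume that it has no vertex of valence one, since deleting the corresponding annulus
does not change the regular neighborhood. Each face is then bounded by a bi-infinite
geodesic in $\Gamma$.

\begin{lemma}\label{lem:spine}
If $P$ has a spine and its boundary surfaces are transverse and scalloped, then $P$ is a
block. Its tree is $\Gamma$, and each component of $\partial\wt P$ lies over the line bounding
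the corresponding face.
\end{lemma}

\begin{proof}
Choose $g\ne1$ fixing a vertex of $\Gamma$ and its half-leaves. By \ref{O2}, $\Gamma$ is a
subtree of $\cT_g$. The element $g$ preserves each lifted annulus and its two sides, hence
each component $Z$ of $\partial\wt P$. By Lemma~\ref{lem:scalloped}, $\pi(Z)$ is formed by a
line of lozenges in $\cT_g$. This line and the boundary of the face of $Z$ are both invariant
under the stabilizer of $Z$. That group is virtually $\bZ^2$ and has cyclic vertex
stabilizers, so it contains a translation of $\cT_g$. Both lines are its axis, so they coincide.

Each edge of $\Gamma$ lies on two faces. Their lines are distinct, since otherwise
Observation~\ref{obs:sides} would make some orbit enter $\wt P$ twice or exit twice. So each
lozenge of $\Gamma$ lies on both an $s$-line and a $u$-line of $\Gamma$. Thus $\Gamma$ is a tree
of scalloped regions, and all its lines bound faces.
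\end{proof}

\begin{proposition}\label{prop:compare}
Let $P$ be a disjoint union of blocks for each of two Anosov flows $\phi,\psi$. Assume that
\begin{enumerate}[label=(\alph*)]
\item in $\wt M$, the same ordered pairs of lifts of components of $\partial P$ are crossed
consecutively by an orbit, for $\phi$ as for $\psi$;
\item the periodic orbits disjoint from $\partial P$ represent the same unoriented classes for
both flows.
\end{enumerate}
Then $\cP(\phi)=\cP(\psi)$.
\end{proposition}

\begin{proof}
Let $k$ represent a periodic orbit of $\psi$ that meets $\partial P$. A lift of this orbit
crosses consecutive surfaces $Z_0,\dots,Z_m=kZ_0$. By (a) and Lemma~\ref{lem:direction}, we have
$\pi(Z_0)\le\dots\le\pi(Z_m)$ in the orbit space of $\phi$. At least one step passes through
$P$, and that inequality is strict by Lemma~\ref{lem:block}. So $k$ maps the interval
$I^s(\pi(Z_0))$ into a relatively compact subinterval. It fixes a leaf, and hence a point.
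With (b) this gives $\cP(\psi)\subset\cP(\phi)$, and the situation is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
It suffices to treat one flip, on a piece $P$. By Lemma~\ref{lem:spine}, $P$ is a block for both
flows, with the same tree and the same faces. By Lemma~\ref{lem:block}, the flows have the same
unoriented periodic orbits in $P$, and join the same unordered pairs of lifted boundary
components through $P$. The corresponding statements outside $P$ hold by definition, with
classes in place of orbits.

The pairs joined through $\wt P$ form a connected graph, each edge of which has an entry and
an exit end. So after reversing time for $\psi$ if necessary, which does not affect $\cP(\psi)$,
the flows have the same entry components. The ordered pairs then agree too, and
Proposition~\ref{prop:compare} applies.
\end{proof}

\section{From trees of scalloped regions to blocks}\label{sec:pieces}

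By structural stability, we may assume from now on that $\phi$ is smooth.

\begin{proposition}\label{prop:blocks}
If $\phi$ has $n$ orbits of trees of scalloped regions, then $M$ contains disjoint blocks
$P_1,\dots,P_n$, one for each orbit.
\end{proposition}

\begin{proof}
Consider the entry and exit regions of all the trees. There are finitely many up to the
action of $\pi_1(M)$, and all the choices below are made equivariantly.

Give each such region $U$ a Riemannian metric invariant under its stabilizer. By
cocompactness, we can scale it so that the unstable arcs crossing a lozenge of the $s$-line
have length less than $1$. For $p\in U$, let $J_U(p)$ be the compact unstable arc in $U$ of
length $2$ centered at $p$. If $U<U'$ and $p\in U\cap U'$, then $\cF^u(p)\cap U'$ lies in a single
lozenge of that line, so
\begin{equation}\label{eq:nested}
J_{U'}(p)\subsetneq J_U(p).
\end{equation}

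Fix a metric on $M$ in which the flow strictly expands the strong unstable direction. For
$m\in\pi^{-1}(U)$, let $w_U(m)$ be the length of the strong unstable segment through $m$ that
projects onto $J_U(\pi(m))$. The function $w_U$ is continuous, and increases strictly from $0$ to
$\infty$ along each orbit. So $Z_U=\{w_U=1\}$ is a continuous section of $\pi$ over $U$. By
\eqref{eq:nested}, an orbit meets $Z_U$ strictly before $Z_{U'}$ whenever $U<U'$. By
Lemma~\ref{lem:order}, the sections are pairwise disjoint.

Each section is cocompact under its stabilizer, so distinct sections are a uniform distance
apart. We can therefore replace them by nearby smooth sections without changing their order.
They then project to a closed embedded surface transverse to $\phi$. Remove from $M$ a thin
open flow collar of this surface.

Let $L$ be a lozenge of a tree $T$, with entry and exit regions $U^-<U^+$. No region lies strictly
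between these, since $I^s(U^+)$ is a whole cell of $I^s(U^-)$. So the orbits over $L$ run from
$Z_{U^-}$ to $Z_{U^+}$ without meeting another section. The stable sides of $L$ lie in no cell of
$I^s(U^-)$, so the orbits over them meet no section after $Z_{U^-}$. They are asymptotic to corner
orbits, which by \ref{O3} meet no section at all. The same holds in backward time for the unstable
sides.

As $T$ is connected, one component of what remains of $\wt M$ contains all the corner orbits of
$T$ and has a boundary component over each entry and exit region. Its image in $M$ is a block.
By Lemma~\ref{lem:block}, different orbits of trees give different components.
\end{proof}

\section{Model flows and their flips}\label{sec:model}

\subsection{The model}
Fix a block $P$ and its tree $T$, with stabilizer $G$. Let $g$ generate the subgroup fixing all
corners of $T$. Define $\epsilon\colon G\to\{\pm1\}$ by $kgk^{-1}=g^{\epsilon(k)}$. For a corner $v$,
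set $\epsilon_v=\pm1$ according as $g$ translates the orbit over $v$ forward or backward. Then
$\epsilon_{kv}=\epsilon(k)\epsilon_v$, and adjacent corners have opposite signs.

For each corner $v$ take a plane with coordinates $(x,y)$. Label the two halves of the $x$-axis
by the unstable half-leaves at $v$, and those of the $y$-axis by the stable ones. The four
open quadrants are then labeled by the four lozenges at $v$. Glue the two quadrants labeled by
each lozenge by
\[
(|x|,|y|)\longmapsto\bigl(1/|y|,\,1/|x|\bigr).
\]
The gluing has closed graph, so the result is a Hausdorff surface. It respects
\[
Y=x\partial_x-y\partial_y,\qquad
\rho=\epsilon_v\,\frac{1-x^2y^2}{1+x^2y^2},\qquad
F_\inn=x^2+y^{-2},\qquad F_\out=y^2+x^{-2},
\]
where $F_\inn$ and $F_\out$ may be infinite. Let $\Sigma=\{F_\inn\ge1,\ F_\out\ge1\}$. This surface is
the union of the compact crosses $\Sigma\cap\{|xy|\le1\}$, one for each corner. It is a thickening
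of the tree $\{|x|=|y|\}$, which is a copy of $\cT_g$.

We have $YF_\inn=2F_\inn$ and $YF_\out=-2F_\out$. So $Y$ enters $\Sigma$ along $\{F_\inn=1\}$, whose
components follow the $s$-lines, and exits along $\{F_\out=1\}$, whose components follow the
$u$-lines. In each quadrant, parametrize these two curves by
\[
(|x|,1/|y|)=(\sin\theta,\cos\theta)\qquad\text{and}\qquad(|y|,1/|x|)=(\sin\theta,\cos\theta)
\]
respectively. The gluing changes $\theta$ to $\pi/2-\theta$. So $\theta$ continues to a smooth
coordinate on each boundary line, well defined up to isometry.

The group $G$ acts on $\Sigma$ by permuting the labeled planes, through maps of the form
$(\pm x,\pm y)$. The action of $G/\langle g\rangle$ is proper and cocompact. This quotient acts on a
tree with finite stabilizers, so its $H^2$ with coefficients in $\R$, twisted by $\epsilon$, is zero.
Hence $G$ acts on $\R$ by isometries $z\mapsto\epsilon(k)z+b(k)$, with $g$ acting as $z\mapsto z+1$. The
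diagonal action on $\Sigma\times\R$ is proper and cocompact, and it is free because $G$ is
torsion-free. The quotient is a Seifert manifold with regular fiber $g$. For $\lambda\ne0$ it carries
the vector field
\[
X_\lambda=Y+\lambda\rho\,\partial_z .
\]

The orbits contained in $\Sigma\times\R$ are the vertical lines over the origins. They cover
periodic orbits of saddle type, which change direction with the sign of $\lambda$. The strips of
$\{|x|=|y|\}\times\R$ are transverse to $X_\lambda$. No element of $G$ exchanges the two ends of a strip,
since it would reverse $z$ and fix a point. So the strips descend to Birkhoff annuli with
embedded and disjoint interiors, independent of $\lambda$.

Along an orbit entering at $\theta\in(0,\pi/2)$, we have $|xy|=\tan\theta$ and
$\rho=\epsilon_v\cos2\theta$. Initially $F_\out=(2/\sin2\theta)^2$, so the orbit exits after time
$\log(2/\sin2\theta)$. The map from entry to exit is therefore the shear
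\begin{equation}\label{eq:shear}
(\theta,z)\longmapsto\bigl(\theta,\ z+\lambda\epsilon_v\,a(\theta)\bigr),\qquad
a(\theta)=\cos2\theta\,\log\frac{2}{\sin2\theta}.
\end{equation}
With $s=\sin2\theta\in(0,1]$, we find
\begin{equation}\label{eq:slope}
-a'(\theta)=2s\log\frac2s+2\,\frac{1-s^2}{s}\ \ge\ s+\frac{1-s^2}{s}=\frac1s\ \ge\ 1 .
\end{equation}

\begin{lemma}\label{lem:seifert}
There is a $G$-equivariant diffeomorphism $\Sigma\times\R\to\wt P$ matching the boundary components
that correspond to the same line of $T$. Moreover, $P$ is a scalloped periodic Seifert piece of the
JSJ decomposition.
\end{lemma}

\begin{proof}
The boundary components of $\wt P\subset\wt M\cong\R^3$ are planes. So $P$ and $(\Sigma\times\R)/G$ are
both aspherical and $P^2$-irreducible, with incompressible boundary and fundamental group $G$. By
Lemma~\ref{lem:block} their lifted boundary components have the same stabilizers. Hence the identity
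of $G$ is induced by a homotopy equivalence matching the boundary components. Neither manifold is an
$I$-bundle, since $G$ contains a nonabelian free group. Under these hypotheses, the theorem of
Waldhausen and Heil \cite[Theorem 13.6]{He} says that the map is homotopic, through maps of pairs,
to a diffeomorphism.

Thus $P$ is a Seifert submanifold with incompressible boundary and hyperbolic base. By the
enclosing property of the JSJ decomposition (\cite{JS}; see \cite{Bo} for non-orientable manifolds),
it can be isotoped to a union of fibers in a Seifert piece $P'$. Then $\pi_1(P')$ normalizes a
nontrivial subgroup of $\langle g\rangle$. It preserves the fixed set of that subgroup, which is the
set of corners of $T$. So $\pi_1(P')=G$, and $P$ is isotopic to $P'$. The piece is periodic because
$g$ has fixed points, and scalloped by \ref{O3}.
\end{proof}

Distinct blocks give distinct pieces, since the fiber determines the tree.

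\subsection{Choosing the fibration on the boundary}
From now on let $P=P_1\cup\dots\cup P_n$, with each block identified with its model. Each lifted
boundary component has coordinates $(\theta,z)$, in which its stabilizer $H$ acts by products of
isometries. The kernel of the action on $\theta$ is generated by $g(\theta,z)=(\theta,z+1)$. We now
adjust these coordinates.

\begin{lemma}\label{lem:fibration}
Let $D$ be a continuous $H$-invariant line field on such a plane. Suppose it can be oriented so
that $\theta\to\pm\infty$ along every complete integral curve as time tends to $\pm\infty$. Then there is
a diffeomorphism $(\theta',z')$ of the plane, commuting with $H$, such that $d\theta'$ does not vanish
on $D$.
\end{lemma}

\begin{proof}
Regard $D$ as a unit vector field. An element of $H$ reverses $D$ exactly when it reverses $\theta$.
Call a piecewise smooth unit speed curve \emph{admissible} if its velocity is everywhere at distance
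less than $\delta$ from $D$. For small $\delta$ and large $\ell$, every admissible curve of length $\ell$
has a point where $\theta$ exceeds its initial value by $1$. Otherwise, by cocompactness and
Arzel\`a--Ascoli, a limit of counterexamples would be an integral ray on which $\theta$ is bounded
above. So there is a constant $C$ such that $\theta$ increases by at least $|c|/\ell-C$ along any
admissible curve $c$ of length $|c|$. Put
\[
u(m)=\sup\bigl\{\theta(c(0))+|c|/\ell\ :\ c\text{ is admissible and ends at }m\bigr\}.
\]
Then $u-\theta$ is bounded and invariant under the translations in $H$, and $u$ grows at rate at least
$1/\ell$ along admissible curves. Also $u$ is lower semicontinuous, since small translates of an
admissible curve are admissible.

Short segments near $m$ in the direction $D(m)$ are admissible, uniformly in $m$. So convolving $u$ with
a smooth probability density of small support gives a function whose derivative along $D$ is at least
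$1/\ell$. Average this function over the finite quotient of $H$ by its translations. The result
$\theta'$ transforms under $H$ as $\theta$ does, and $d\theta'(D)>0$.

Modulo $g$, the function $\theta'$ is a proper submersion from an annulus to $\R$, so its level sets are
circles. Let $\eta^t$ be the flow along the level sets of $\theta'$ that has constant speed on each and
satisfies $\eta^1=g$. Set $z'=\int_{-1/2}^{1/2}z\circ\eta^t\,dt$. This function transforms as $z$ does, and
$z'\circ\eta^t=z'+t$. So $(\theta',z')$ is a diffeomorphism.
\end{proof}

The diffeomorphism induced on the boundary surface is homotopic, hence isotopic, to the identity, so
it extends over a collar in $P$. We may therefore change the identification with the model so that
the vertical line field $V=\ker d\theta$ is transverse to $D$. We do this twice. Let $E^s,E^u$ be the line
fields cut on $\partial P=\partial_\inn P\cup\partial_\out P$ by the weak foliations of $\phi$. Let $f$ be the
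partially defined map from $\partial_\out P$ to $\partial_\inn P$ that follows $\phi$ outside $P$.

On $\partial_\out P$ take $D=E^s$. In a lifted component, a stable leaf crosses all the $g$-invariant
unstable leaves in order, so the hypothesis of the lemma holds. After the adjustment, each vertical
line meets each stable leaf of its component exactly once.

On $\partial_\inn P$ take $D=f_*V$ on the image of $f$, and $D=E^u$ elsewhere. This field is transverse to
$E^s$. It is smooth on the open image of $f$. It is continuous at the other points, because nearby points
of the image end long passages outside $P$, and these carry $V$ close to $E^u$.

An integral curve of $D$ that avoids the image of $f$ is an unstable leaf. Any other is the image of
a vertical arc, under a passage from some lifted component $Z$ to the entry component $Z'$ in question.
Since $I^s(\pi(Z'))\subset I^s(\pi(Z))$ by Lemma~\ref{lem:direction}, in both cases the curve meets every
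stable leaf of $Z'$. In particular it crosses all the $g$-invariant ones in order, and the lemma applies
again.

\subsection{Hyperbolicity}
For $\sigma\in\{\pm1\}^n$ and $\lambda>0$, let $\psi_\sigma$ be the flow given by $\phi$ outside $P$ and by
$X_{\sigma_i\lambda}$ on $P_i$. To make it smooth, we conjugate $X_{\sigma_i\lambda}$ by a diffeomorphism of
$P_i$ that carries its flow collar to that of $\phi$. By uniqueness of collars, this can be taken
to be the identity on $\partial P_i$ and outside a thin collar.

We use the following criterion of Sacker and Sell \cite{SS}; compare Ma\~n\'e \cite{Ma}.
\emph{A linear flow on a vector bundle over a compact space, with no nonzero bounded orbit, is
uniformly hyperbolic over each minimal set. If the stable dimension is the same over all minimal sets,
then it is uniformly hyperbolic over the whole base.} We apply it to the linearized flow on the normal
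bundle of $\psi_\sigma$, whose hyperbolicity implies that $\psi_\sigma$ is Anosov \cite{Do}.

\begin{proposition}\label{prop:anosov}
For large $\lambda$, every $\psi_\sigma$ is Anosov, and the Birkhoff annuli of the model form a spine of
each $P_i$.
\end{proposition}

\begin{proof}
Identify normal vectors along $\partial P$ with vectors tangent to $\partial P$. Call a nonzero vector
\emph{steep} if $|d\theta|\le\kappa|dz|$ on it. We claim that for suitable $\kappa,c>0$:
\begin{enumerate}[label=(\roman*)]
\item steep vectors are not in $E^s$ on $\partial_\out P$, and not in $D$ on $\partial_\inn P$;
\item the derivatives of $f$ and $f^{-1}$ send steep vectors to non-steep vectors, and multiply their
lengths by at least $c$.
\end{enumerate}
For small $\kappa$, (i) holds with angles bounded below. Over sufficiently long passages, hyperbolicity
of $\phi$ then shows that $f_*$ lengthens steep vectors and brings them close to $E^u$. As $D$ is also close
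to $E^u$ there, the images are not steep, and $f^{-1}_*$ lengthens steep vectors. Over the remaining
passages, $f_*$ and $f_*^{-1}$ are uniformly bounded. Since $f_*V=D$, decreasing $\kappa$ gives (ii).

A non-steep vector has $|dz|<|d\theta|/\kappa$. By \eqref{eq:shear} and \eqref{eq:slope}, a passage through
$P$ in either time direction preserves $|d\theta|$ and makes $|dz|\ge(\lambda-1/\kappa)|d\theta|$. So for large
$\lambda$, whatever $\sigma$ may be:
\begin{enumerate}[label=(\roman*),resume]
\item passages through $P$, in either time direction, send non-steep vectors to steep vectors and
multiply their lengths by at least $2/c$.
\end{enumerate}

Call a nonzero vector \emph{forward} if it is steep at an exit point or non-steep at an entry point, and
\emph{backward} otherwise. By (ii) and (iii), a forward vector stays forward at all later crossings of
$\partial P$, and its length at least doubles every two crossings. Suppose there is a last crossing. If the
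orbit then stays outside $P$, the vector is not in $E^s$, by (i). If it stays inside, it lies in the stable
manifold $\{x=0\}$ of a saddle, and the vector has $dx\ne0$. In all cases the vector is unbounded in the future.
In the same way, backward vectors are unbounded in the past; here we use that $D=E^u$ off the image of $f$.

An orbit that misses $\partial P$ is an orbit of $\phi$ or a saddle of the model. So no nonzero normal vector has a
bounded orbit. Moreover, over every point some vector is unbounded in the future and some vector is unbounded
in the past. The stable dimension over each minimal set is therefore $1$, and $\psi_\sigma$ is Anosov.

Finally, steep vectors are never unstable for $\psi_\sigma$ at entry points, and never stable at exit points.
So the annuli $0<\theta<\pi/2$ contain no closed unstable leaf in $\partial_\inn P$, and no closed stable leaf in
$\partial_\out P$. The interior of each Birkhoff annulus flows onto one annulus of each kind, so it is elementary.
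\end{proof}

\section{Classification of flows}\label{sec:proof}

\begin{proposition}\label{prop:cube}
The $2^n$ flows $\psi_\sigma$ satisfy $\cP(\psi_\sigma)=\cP(\phi)$, and no two of them are isotopy equivalent.
Changing the sign $\sigma_i$ is a periodic Seifert flip on $P_i$.
\end{proposition}

\begin{proof}
Outside $P$, the flow $\psi_\sigma$ agrees with $\phi$. Inside, the lifted periodic orbits of both flows correspond
to the corners of the trees, with the same stabilizers. Both flows pass from an entry to an exit component
exactly when the corresponding lines share a lozenge. So conditions (a) and (b) of
Proposition~\ref{prop:compare} hold.

By \ref{O3}, the group of each boundary surface has two independent elements represented by corner orbits
of $\phi$, and these orbits miss $\partial P$. By (b), $\partial P$ is scalloped for $\psi_\sigma$. By
Lemma~\ref{lem:spine}, the $P_i$ are blocks for $\psi_\sigma$, and Proposition~\ref{prop:compare} gives
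$\cP(\psi_\sigma)=\cP(\phi)$. Changing $\sigma_i$ keeps the flow outside $P_i$, keeps the spine, and reverses its
periodic orbits. So it is a flip.

Suppose that $\psi_\sigma$ and $\psi_\tau$ are isotopy equivalent, and lift the equivalence so that it commutes
with $\pi_1(M)$. Fix $i$, and let $G$ and $g$ be as in Section~\ref{sec:model} for $P_i$. By
Lemma~\ref{lem:spine}, the tree $\cT_g$ of either flow is the tree of their common spine, and its $s$-lines are
the same for both. The equivalence induces an automorphism of this tree commuting with $G$. It preserves each
line of lozenges, since that line is the axis of its stabilizer. So it preserves each edge, which is the
intersection of two lines, and hence each vertex.

As it sends $s$-lines to $s$-lines, the equivalence preserves the stable foliation, and so the direction of
time. Thus $g$ translates the orbit over a given vertex in the same time direction for both flows. This says
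that $\sigma_i=\tau_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Theorem~\ref{thm:bound}, both flows are transitive. Apply the construction to $\phi=\phi_1$.
Proposition~\ref{prop:cube} gives $2^n$ isotopy equivalence classes of Anosov flows $\psi$ with
$\cP(\psi)=\cP(\phi_1)$, and by Theorem~\ref{thm:bound} there are no others. So $\phi_1$ is isotopy equivalent to
some $\psi_\sigma$, and $\phi_2$ to some $\psi_\tau$. We pass from one to the other by flipping, one at a time, the
pieces $P_i$ with $\sigma_i\ne\tau_i$. These are scalloped periodic Seifert pieces for $\phi_1$ by
Lemma~\ref{lem:seifert}. They are so for $\phi_2$ as well, because these properties depend only on $\cP$.
\end{proof}

\end{document}
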